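\documentclass[aps,preprintnumbers,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\same}{{\rm same}}
\newcommand{\bi}{{\rm bi}}
\newcommand{\rt}{{\rm right}}
\newcommand{\wg}{{\rm wrong}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Exact Bi-Event Subtraction for Correlated Decay Chains at Hadron Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bi-Event Subtraction Technique (BEST) estimates a combinatoric background by
pairing particles from different events. This discards the correlation between the
parents produced in one collision, and so leaves part of the background behind. We
show that the subtraction becomes exact if its normalization constant is replaced by
a function in Mellin space, measured from a control pair known to come from different
decay chains. The result holds for narrow scalar parents with any production
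kinematics and any cascade, and needs no masses, sidebands or simulated templates. We
determine exactly when a constant suffices, and extend the subtraction to any number
of particles and chains. With cuts on the individual chains, the remaining bias is a
product of two factors, and vanishes if either one does. We give two analytic
applications: top quark pairs, including their spin correlations, and a squark
cascade.
\end{abstract}

\maketitle

The Large Hadron Collider (LHC) produces top quarks mostly in pairs, and the same is
expected of the heavy colored particles in many models beyond the Standard Model.
Their masses and spins are read from the invariant mass distributions of particles
belonging to one decay chain. An event, however, does not tell us which chain each
particle came from. Every such distribution therefore contains wrong combinations,
which make up the combinatoric background.

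For lepton pairs, this background can often be removed by subtracting opposite-flavor
pairs from same-flavor pairs. The opposite-flavor pairs have two useful properties.
They come from a single event, so they share the production kinematics of the wrong
combinations. By lepton universality, they also have the same spectra.

For jets there is usually no control sample with both properties. Dutta, Kamon, Kolev
and Krislock~\cite{best}, building on event mixing~\cite{kopylov}, introduced the
Bi-Event Subtraction Technique (BEST). It subtracts a constant multiple of a histogram
of pairs taken from different events, and repeats this step along a cascade. These
pairs have the correct spectra, but their parents no longer recoil against each other
or share a longitudinal boost. Agashe, Franceschini, Kim and Wardlow~\cite{afkw} noted
that the kinematic mismatch between events causes an error which is hard to estimate
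and has to be checked case by case. Here we calculate this error and remove it. We take
the spectra from the bi-event pairs, and the correlation of the parents from a
same-event control pair whose spectrum may be entirely different.

We begin with three assumptions.
\begin{enumerate}
\item[(i)] An event contains $K$ parents with four-velocities $u_1,\dots,u_K$. The
number $K$ and the velocities may have any joint distribution. All energies and
multiplicities are bounded.
\item[(ii)] Given $K$ and the velocities, the parents decay independently, with a
common, rotation invariant distribution in their rest frames. The objects which we
combine are the products of these decays.
\item[(iii)] Some massless species $q$, which we call the tracer, occurs in the decays,
but at most once in each chain.
\end{enumerate}
Assumption (i) allows any parton densities, production matrix element and recoil
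against initial state radiation. Assumption (ii) holds for scalar parents in the narrow
width approximation, whatever the masses, spins and branching fractions further down
the chain, and with any number of invisible particles. The quark from a squark decay is
an example of a tracer. We never need to know which chain a tracer belongs to, only
that two tracers belong to different chains. We return to cuts and to parents with spin
below.

The basic idea can be seen with two objects. Let $X$ be a massless species and $Y$ a
species of any mass, such as a jet or a reconstructed $W$ boson. They may coincide with
each other or with $q$, and other species than $q$ may occur many times in a chain. We
histogram
\begin{equation}
 x = 2p_X\cdot p_Y = m_{XY}^2-m_Y^2 .
\end{equation}
Let $h^\same_{XY}(x)$ be the expected histogram of ordered pairs of distinct objects in
one event. It is the sum of $h^\rt_{XY}$, from pairs within one chain, and $h^\wg_{XY}$,
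from pairs in different chains. Let $h^\bi_{XY}(x)$ be the expected histogram with $X$
from one event and $Y$ from another. For each histogram we define the Mellin transform
\begin{equation}
 H(s)=\int x^s\,h(x)\,\dd x=\Big\langle\sum_{\rm pairs}x^s\Big\rangle ,
 \qquad {\rm Re}\,s\ge 0 .
\end{equation}
On a line of fixed ${\rm Re}\,s$ this is a Fourier transform in $\ln x$, so it
determines the histogram. In this notation BEST is $H^\same_{XY}-C_0H^\bi_{XY}$, with a
constant $C_0$ fixed in a region of pure background.

Our main result is the following. \textit{Under assumptions (i)--(iii), the
combinatoric background is removed exactly by}
\begin{equation}
 H^\rt_{XY}(s)=H^\same_{XY}(s)-C(s)\,H^\bi_{XY}(s),
 \qquad
 C(s)=\frac{H^\same_{qq}(s)}{H^\bi_{qq}(s)} .
 \label{eqMain}
\end{equation}
All four histograms on the right are measured, and one function $C(s)$ serves for every
choice of $X$ and $Y$.

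To prove this, fix the velocities, and take $X$ from chain $i$ and $Y$ from a different
chain $j$. By independence we may average over the two decays in turn. In the rest frame
of parent $j$, the null vector $p_X$ equals $(u_j\cdot p_X)(1,\hat{\bm e})$ for some
unit vector $\hat{\bm e}$. The average over decay $j$ is therefore
\begin{equation}
 \Big\langle\sum_Y(2p_X\cdot p_Y)^s\Big\rangle_j=(u_j\cdot p_X)^s\,B_Y(s),
 \qquad
 B_Y(s)=\Big\langle\sum_Y\big[2(E_Y-\bm p_Y\cdot\hat{\bm e})\big]^s\Big\rangle_{\rm rest},
 \label{eqB}
\end{equation}
where $B_Y$ does not depend on $\hat{\bm e}$, by rotation invariance. Now write
$u_i\cdot u_j=\cosh\eta_{ij}$. In the rest frame of parent $i$ we have
$u_j\cdot p_X=E_X(\cosh\eta_{ij}-z\sinh\eta_{ij})$, and the direction cosine $z$ is
uniformly distributed at every $E_X$. The average over decay $i$ gives
\begin{equation}
 \Big\langle\sum_X(u_j\cdot p_X)^s\Big\rangle_i=A_X(s)\,\phi_s(\eta_{ij}),
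 \qquad
 A_X(s)=\Big\langle\sum_XE_X^s\Big\rangle_{\rm rest},
 \label{eqA}
\end{equation}
with
\begin{equation}
 \phi_s(\eta)=\frac12\int_{-1}^{1}(\cosh\eta-z\sinh\eta)^s\,\dd z
 =\frac{\sinh[(s+1)\eta]}{(s+1)\sinh\eta}.
 \label{eqPhi}
\end{equation}
This is the spherical function of the Lorentz group~\cite{helgason}.
Equation~\eqref{eqA} is the Mellin form of the flat boosted spectrum which underlies the
weight function~\cite{weight} and energy peak~\cite{peak} methods of mass measurement.

Neither step depends on whether the two chains are in the same event. Summing over
chains and averaging over velocities, we obtain
\begin{subequations}
\label{eqFactor}
\begin{align}
 H^\wg_{XY}(s)&=A_X(s)B_Y(s)F^\same(s), &
 F^\same(s)&=\int\phi_s(\eta)\,\rho^\same(\dd\eta),\\
 H^\bi_{XY}(s)&=A_X(s)B_Y(s)F^\bi(s), &
 F^\bi(s)&=\int\phi_s(\eta)\,\rho^\bi(\dd\eta).
\end{align}
\end{subequations}
Here $\rho^\same$ and $\rho^\bi$ are the expected histograms of the relative rapidity
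$\eta$, for ordered pairs of distinct parents in one event and in two different events.
By assumption (iii), $H^\same_{qq}=H^\wg_{qq}$. Wherever $H^\bi_{qq}\neq0$, it follows
that $C=F^\same/F^\bi$, and hence that $CH^\bi_{XY}=H^\wg_{XY}$. The function
$H^\bi_{qq}$ is analytic for ${\rm Re}\,s>0$ and positive for real $s$. Its zeros in this
half plane are therefore isolated, and $H^\rt_{XY}$ is fixed at them by continuity. This
proves Eq.~\eqref{eqMain}.

The same factorization tells us when the original technique is enough. \textit{A
constant $C_0$ satisfies $h^\wg_{XY}=C_0h^\bi_{XY}$ if and only if}
\begin{equation}
 \rho^\same=C_0\,\rho^\bi .
 \label{eqIff}
\end{equation}
Sufficiency follows at once from Eq.~\eqref{eqFactor}. For necessity, note that $A_X(L)$
and $B_Y(L)$ are positive for $L=0,1,2,\dots$, provided that both species occur. Thus
$F^\same(L)=C_0F^\bi(L)$ for all $L$. By Eq.~\eqref{eqPhi}, $\phi_L$ is a multiple of the
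Chebyshev polynomial $U_L(\cosh\eta)$, which has degree exactly $L$. The two sides of
Eq.~\eqref{eqIff} then have the same moments in $\cosh\eta$, and since they have bounded
support they are equal. BEST is therefore exact only if two parents from one collision
have the same distribution of relative speed as two parents from unrelated collisions.

With $N$ events, we replace each transform in Eq.~\eqref{eqMain} by its sample average,
using consecutive events for the bi-event terms. To resolve features of size about $1/T$
in $\ln x$, we use smooth bins $w(x)=\int_{-T}^{T}\omega(t)\,x^{\sigma+it}\,\dd t$ with
$\omega$ integrable. The content of such a bin is
\begin{equation}
 \int w(x)\,h^\rt_{XY}(x)\,\dd x=\int_{-T}^{T}\omega(t)\,H^\rt_{XY}(\sigma+it)\,\dd t .
 \label{eqBin}
\end{equation}
We choose $\sigma>0$ so that $H^\bi_{qq}$ has no zero on the segment of integration,
which excludes at most countably many values. \textit{The error on the bin content is
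then of order $N^{-1/2}$ in probability.} Indeed, each sample average has bounded terms,
and terms with no event in common are independent. Its fluctuation $\Delta H(s)$ thus has
variance $O(1/N)$, uniformly on a contour in ${\rm Re}\,s>0$ which surrounds the segment.
Since $\Delta H$ is analytic, Cauchy's formula shows that its maximum on the segment has
mean $O(N^{-1/2})$. The denominator in Eq.~\eqref{eqMain} is bounded away from zero
there, so we may expand:
\begin{equation}
 \Delta H^\rt_{XY}=\Delta H^\same_{XY}-C\,\Delta H^\bi_{XY}
 -\lambda\big(\Delta H^\same_{qq}-C\,\Delta H^\bi_{qq}\big)+O_P(N^{-1}),
 \qquad
 \lambda(s)=\frac{H^\bi_{XY}(s)}{H^\bi_{qq}(s)} .
 \label{eqError}
\end{equation}
Integrating over $t$ proves the claim, and Eq.~\eqref{eqError} can be used to propagate
the errors. As in any deconvolution, the coefficient of $N^{-1/2}$ can grow as the bins
are made narrower. The bias of a constant normalization, in contrast, does not decrease
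with $N$.

Reference~\cite{best} reconstructs longer chains by applying its subtraction several
times. The exact subtraction can also be iterated. \textit{Under assumptions (i)--(iii),
the joint momentum distribution of any $n$ objects from a single chain is determined by
the observed events, through the recursion in Eqs.~\eqref{eqCoeff} and~\eqref{eqRec}.}
The objects may have any masses, and there may be any number of chains.

Fix $n$ species and integers $d_1,\dots,d_n\ge0$. For a nonempty subset
$S\subseteq\{1,\dots,n\}$ define the laboratory tensors
\begin{equation}
 T^\same_S=\Big\langle\sum\ \bigotimes_{a\in S}p_a^{\otimes d_a}\Big\rangle ,
 \qquad
 Q_{L_1\dots L_J}=\Big\langle\sum\ q_1^{\otimes L_1}\otimes\dots\otimes
 q_J^{\otimes L_J}\Big\rangle .
\end{equation}
The first sum runs over tuples of distinct objects of the chosen species in one event.
The second runs over tuples of distinct tracers, with momenta $q_1,\dots,q_J$. Both
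tensors are measured. Let $T^\rt_S$ be the part of $T^\same_S$ in which all objects come
from one chain. Decompose the tensor space of $T_S$ into irreducible representations of
the Lorentz group, and let $\nu$ label the summands which are isomorphic to a space of
symmetric traceless tensors, of rank $L_\nu$. We denote the projection onto such a
summand by $\pi_\nu$ and its inclusion by $\iota_\nu$. These are fixed linear maps which
commute with Lorentz transformations. The recursion is
\begin{equation}
 r_{S,\nu}=\frac{(\pi_\nu T^\rt_S)^{0\dots0}}{(Q_{L_\nu})^{0\dots0}},
 \label{eqCoeff}
\end{equation}
\begin{equation}
 T^\rt_S=T^\same_S-\sum_{\substack{\{S_1,\dots,S_J\}\\ J\ge2}}\ \sum_{\nu_1,\dots,\nu_J}
 r_{S_1,\nu_1}\cdots r_{S_J,\nu_J}\,
 (\iota_{\nu_1}\otimes\dots\otimes\iota_{\nu_J})\,Q_{L_{\nu_1}\dots L_{\nu_J}} .
 \label{eqRec}
\end{equation}
The outer sum runs over the partitions of $S$ into at least two blocks, and the tensor
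indices are returned to their original order. For a single object this sum is empty. For
a larger $S$, it involves only coefficients of smaller sets. The denominator in
Eq.~\eqref{eqCoeff} is a moment of the laboratory energy of the tracer, so it is positive.

The proof uses a standard fact~\cite{weinberg}. Every space of Lorentz tensors is, after
complexification, a direct sum of irreducible representations $(j,j')$, and $(j,j')$
contains each rotational spin $|j-j'|,\dots,j+j'$ once. A rotation invariant vector thus
exists only in $(L/2,L/2)$, the symmetric traceless tensors of rank $L$, and there it is
unique up to a factor. Let $\bar q_L$ be the rest frame average of $q^{\otimes L}$ for one
chain, counting zero when the tracer is absent. It is symmetric, traceless because
$q^2=0$, rotation invariant by (ii), and nonzero. It therefore spans this invariant
direction. The rest frame average $\tau_S$ of the contribution of one chain to $T^\rt_S$
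is rotation invariant too, so there are numbers $r_{S,\nu}$ such that
\begin{equation}
 \tau_S=\sum_\nu r_{S,\nu}\,\iota_\nu\,\bar q_{L_\nu}.
 \label{eqTau}
\end{equation}
Since $\iota_\nu$ commutes with boosts, the same relation holds, with the same
coefficients, between the averages for a parent of any velocity. Summing over parents and
averaging gives $T^\rt_S=\sum_\nu r_{S,\nu}\,\iota_\nu Q_{L_\nu}$, and applying $\pi_\nu$
gives Eq.~\eqref{eqCoeff}.

Next, every tuple in $T^\same_S$ defines a partition of $S$, by grouping the objects
which share a chain. At fixed velocities, the partition $\{S_1,\dots,S_J\}$ contributes a
sum over $J$ distinct chains. By independence, each term is a product of single chain
averages. We replace each factor by tracer averages, using the boosted
Eq.~\eqref{eqTau}. By independence again, a product of tracer averages for distinct
chains is the average of the product. By (iii), the sum over distinct chains is a sum
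over distinct tracers. Averaging over velocities now gives the corresponding term of
Eq.~\eqref{eqRec}, while the partition with one block gives $T^\rt_S$. Finally, as
$d_1,\dots,d_n$ vary, the tensors $T^\rt$ give all moments of a distribution with bounded
support, and so they determine it. This completes the proof.

As a check, take $n=2$ and $d_1=d_2=1$. The subtracted tensor is $r_Xr_YQ_{11}$, where
$r_X=\langle\sum E_X\rangle/\langle\sum E_q\rangle$ in the laboratory. Since
$\lambda(1)=r_Xr_Y$, its trace reproduces Eq.~\eqref{eqMain} at $s=1$. In general, each
moment is a rational function of finitely many event averages with positive denominators,
so it too is measured with an error of order $N^{-1/2}$. We make no such claim for a
finely binned $n$-body histogram rebuilt from the moments.

A real analysis has cuts, which spoil the rotation invariance in (ii). We now show that
their effect on Eq.~\eqref{eqMain} is multiplied by the correlation between the parents.
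Consider pair production, and let $\xi_i$ denote the production variables of chain $i$,
such as the velocity and type of its parent. We keep (iii), but otherwise assume only
that the two observed chains are independent given $(\xi_1,\xi_2)$, each with a
distribution determined by its own $\xi_i$. This permits anisotropic decays, and any
smearing and cuts which act on each chain separately. Let $\mu$ be the symmetrized
distribution of $(\xi_1,\xi_2)$ in the selected events, and let $\mu_1$ be its marginal.
Let ${\cal K}_{XY}(\xi,\xi')$ be the average of $\sum x^s$, with $X$ from a chain $\xi$
and $Y$ from an independent chain $\xi'$. \textit{The background left by
Eq.~\eqref{eqMain} is exactly}
\begin{equation}
 H^\wg_{XY}-C\,H^\bi_{XY}
 =2\int\big({\cal K}_{XY}-\lambda\,{\cal K}_{qq}\big)\,
 \big(\dd\mu-\dd\mu_1\,\dd\mu_1\big).
 \label{eqProduct}
\end{equation}
To see this, use $H^\wg=2\int{\cal K}\,\dd\mu$, $H^\bi=4\int{\cal K}\,\dd\mu_1\dd\mu_1$
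and $CH^\bi_{XY}=\lambda H^\wg_{qq}$. These give the term with $\dd\mu$. The term with
$\dd\mu_1\dd\mu_1$ is zero by the definition of $\lambda$.

The first factor in Eq.~\eqref{eqProduct} vanishes under assumption (ii), however
strongly the parents are correlated. The second vanishes for independent parents, however
severe the cuts. For BEST with the counting normalization $C_0=1/2$, the same formula
holds with the whole of ${\cal K}_{XY}$ as its first factor. We can also give a bound.
Take $s$ real, and suppose that ${\cal K}_{XY}=\lambda_0(1+f)\,{\cal K}_{qq}$ with
$\lambda_0$ constant and $|f(\xi,\xi')|\le\epsilon<1$. Let $P$ and $P'$ be the
probability distributions proportional to ${\cal K}_{qq}\,\dd\mu$ and
${\cal K}_{qq}\,\dd\mu_1\dd\mu_1$, and let $\delta\le1$ be the largest difference between
the probabilities which they assign to a set. Then
\begin{equation}
 \left|\frac{H^\wg_{XY}}{C\,H^\bi_{XY}}-1\right|
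 =\frac{|\langle f\rangle_P-\langle f\rangle_{P'}|}{1+\langle f\rangle_{P'}}
 \le\frac{2\,\epsilon\,\delta}{1-\epsilon}.
 \label{eqBound}
\end{equation}

We now apply the method analytically to the two processes studied in Ref.~\cite{best}:
$t\bar t$ production and a supersymmetric cascade. In both we work at parton level
without cuts.

For $t\bar t$ events the $b$ quark is a tracer, but the top spins are correlated, so
assumption (ii) fails. A second control pair removes this effect as well. We take narrow
top quarks and $W$ bosons, tree level Standard Model decays, and massless $b$ quarks and
leptons, and we sum over lepton charges. The production may be arbitrary, provided that it
is invariant under rotations about the beam and under reflection in a plane containing the
beam. This is true at every order of QCD with unpolarized beams.

Let $c_{XY}(s)$ be the mean of $x^s$ per wrong pair, divided by its mean per bi-event
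pair. For scalar parents it would equal $2C(s)$ for all species. In dilepton events,
$c_{bb}$ and $c_{\ell\ell}$ are measured directly, because these pairs always come from
different top quarks. In single lepton events the same is true of $c_{bb}$ and
$c_{\ell W}$, where $W$ is the hadronically decaying boson. \textit{The wrong $b\ell$
pairs in dilepton events, and the wrong $bW$ pairs in single lepton events, are removed
exactly by Eq.~\eqref{eqMain} with $C$ replaced by $c_{b\ell}/2$ and $c_{bW}/2$, where}
\begin{subequations}
\label{eqTop}
\begin{align}
 c_{b\ell}&=\frac{c_{bb}+\alpha_b\,c_{\ell\ell}}{1+\alpha_b},
 \label{eqTopA}\\
 c_{bW}&=c_{bb}+\alpha_b\,\frac{g_s(\beta_W)+g_s(1)}{g_s(\beta_W)+\alpha_b\,g_s(1)}\,
 \big(c_{\ell W}-c_{bb}\big).
 \label{eqTopB}
\end{align}
\end{subequations}
The coefficients depend only on $m_W/m_t$, through
\begin{equation}
 \alpha_b=\frac{2m_W^2-m_t^2}{2m_W^2+m_t^2}\simeq-0.39,\qquad
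 \beta_W=\frac{m_t^2-m_W^2}{m_t^2+m_W^2}\simeq0.64,\qquad
 g_s(\beta)=\frac{\int_{-1}^1z\,(1-\beta z)^s\,\dd z}{\int_{-1}^1(1-\beta z)^s\,\dd z}.
\end{equation}

To derive Eq.~\eqref{eqTop}, take $X$ from the first top quark and $Y$ from the second.
At fixed production kinematics, their directions in the two rest frames have the
weight~\cite{spin}
\begin{equation}
 1+\alpha_X\,\bm P_1\cdot\hat{\bm n}_X+\alpha_Y\,\bm P_2\cdot\hat{\bm n}_Y
 +\alpha_X\alpha_Y\,\hat{\bm n}_X\cdot{\sf S}\,\hat{\bm n}_Y ,
 \label{eqSpin}
\end{equation}
independently of their rest frame energies. The analyzing powers are $\alpha_\ell=1$,
$\alpha_b$, and $\alpha_W=-\alpha_b$. Their common change of sign for an antitop is
absorbed into the polarizations $\bm P_i$ and the correlation matrix ${\sf S}$, which may
depend on the production kinematics.

The $\bm P_i$ are axial vectors, so the two linear terms change sign when the event is
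reflected. Both $x$ and the production probability are unchanged, so these terms average
to zero. They also drop out of the laboratory distribution of any single object. This is
because a function of one momentum may first be averaged over azimuth, after which it is
reflection invariant. The bi-event pairs therefore behave as if the decays were isotropic.
Their mean of $x^s$ is $A_XB_Y\langle\phi_s\rangle_\bi$, with $A_X$ and $B_Y$ evaluated
for one object from an unpolarized top quark.

For the wrong pairs, write $p_X=E_Xk$ with $k\cdot u_1=1$, and let $\hat{\bm e}$ be the
direction of $k$ in the second rest frame. Then
$x=2E_XE_Y\,(u_2\cdot k)\,(1-\beta_Y\,\hat{\bm n}_Y\cdot\hat{\bm e})$, where $\beta_Y$ is
the rest frame speed of $Y$. In the average over $\hat{\bm n}_Y$ with weight $x^s$, the
vector $\hat{\bm n}_Y$ in the last term of Eq.~\eqref{eqSpin} is replaced by
$g_s(\beta_Y)\,\hat{\bm e}$. Hence
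\begin{equation}
 c_{XY}(s)=\frac{\langle\phi_s\rangle_\same+\alpha_X\alpha_Y\,g_s(\beta_Y)\,G(s)}
 {\langle\phi_s\rangle_\bi},
 \qquad
 G(s)=\big\langle(u_2\cdot k)^s\,\hat{\bm n}_X\cdot{\sf S}\,\hat{\bm e}\big\rangle .
\end{equation}
The average in $G$ runs over production and over isotropic $\hat{\bm n}_X$, so $G$ does
not depend on the species. Thus $c_{XY}$ is an affine function of
$\alpha_X\alpha_Yg_s(\beta_Y)$, and two control pairs fix it. For $bb$, $\ell\ell$ and
$b\ell$ (in either order) the argument is $\alpha_b^2g_s(1)$, $g_s(1)$ and
$\alpha_bg_s(1)$, which gives Eq.~\eqref{eqTopA}. For $bb$, $\ell W$ and $bW$ it is
$\alpha_b^2g_s(1)$, $-\alpha_bg_s(\beta_W)$ and $-\alpha_b^2g_s(\beta_W)$, which gives
Eq.~\eqref{eqTopB}. The denominator there is analytic and equals
$-(\beta_W+\alpha_b)/3\neq0$ at $s=1$, so its zeros are isolated. In both channels there
are half as many wrong pairs as bi-event pairs, which accounts for the factor $1/2$.

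Other groups have approached the combinatoric background in several ways. In top quark
studies, wrong lepton--jet pairs have been modeled by swapping jets between events or by
rotating the lepton at random~\cite{rotate}. Both models neglect the correlation between
the parents. Factorial cumulants~\cite{cumulants} organize event mixing at all orders,
through a sum over partitions like the one in Eq.~\eqref{eqRec}, but they subtract
products of independent averages. For pairs they amount to a constant $C_0$, so
Eq.~\eqref{eqIff} applies to them. References~\cite{drijard,iterative} correct a
different defect, the presence of signal particles in the mixed sample. Kinematic and
machine learning methods~\cite{assign} choose an assignment in each event. They may have
smaller statistical errors than a subtraction, but they retain some wrong combinations and
can distort the right ones.

The closest precedent we know for Eq.~\eqref{eqMain} comes from dielectron measurements in
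heavy ion collisions~\cite{likesign}. There a same-event like-sign spectrum is multiplied,
bin by bin, by a ratio of mixed-event spectra to correct for acceptance. This also
combines four histograms, but it fails when the control pair has a different energy scale.
For example, let each chain contain one each of the massless species $X$, $Y$ and $q$,
with fixed rest frame energies satisfying $E_XE_Y=\kappa E_q^2$. By Eq.~\eqref{eqFactor},
the ratio $h^\wg_{XY}/h^\bi_{XY}$ at $x$ equals $h^\same_{qq}/h^\bi_{qq}$ at $x/\kappa$,
not at $x$. Taking the ratio in Mellin space makes it independent of the spectra.

Our second application is the cascade
$\tilde q\to q\,\tilde\chi\to q\,W\tilde\chi'$, for pairs of squarks with a common mass
$M$ and common decay distributions. Squarks are scalars, so Eq.~\eqref{eqMain} applies
with $X=q$ and $Y=W$, and the invariant mass of the two quark jets supplies $C(s)$. This
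example also shows how large the correction to BEST can be.

Neglect transverse recoil. Let $y$ be the rapidity of the pair, and let $\gamma$ be the
Lorentz factor of either squark in the pair frame. Then $u_1\cdot u_2=2\gamma^2-1$ and
$u_1+u_2=2\gamma(\cosh y,0,0,\sinh y)$, and $\langle\gamma\sinh y\rangle=0$ in $pp$
collisions. Since $\phi_0=1$ and $\phi_1=\cosh\eta$, we find $C(0)=1/2$ and
\begin{equation}
 R\equiv\frac{C(1)}{C(0)}
 =\frac{\langle2\gamma^2-1\rangle}{\langle\gamma\cosh y\rangle^2}.
 \label{eqR}
\end{equation}
A constant $C_0$ makes the relative errors $\varepsilon_0=C_0/C(0)-1$ in the number of
wrong pairs and $\varepsilon_1=C_0/C(1)-1$ in their first moment. These satisfy
$\varepsilon_0-R\,\varepsilon_1=R-1$. Therefore, \textit{for every choice of $C_0$,}
\begin{equation}
 \max\big(|\varepsilon_0|,|\varepsilon_1|\big)\ge\frac{|R-1|}{R+1}.
 \label{eqLower}
\end{equation}
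For $\gamma=3/2$ and $y=0$ the bound is $5/23\simeq22\%$, and it approaches $1/3$ at large
$\gamma$. Equation~\eqref{eqMain} has no error in these or any other moments. The
back-to-back motion raises $R$ and the common longitudinal boost lowers it, so BEST can
perform well when the two effects happen to balance.

The full correction has a closed form if $y=0$, $\gamma=\cosh\zeta>1$ is fixed, and the
production axis is isotropic. In this case $F^\same=2\phi_s(2\zeta)$. For parents in
different events, Eq.~\eqref{eqA} expresses $\phi_s(\eta)$ as the average of
$(u\cdot k)^s$, where the null vector $k$ is isotropic with unit energy in the frame of
the other parent. Averaging over the direction of $u$ gives $(k^0)^s\phi_s(\zeta)$, and
averaging $(k^0)^s$ gives a second factor $\phi_s(\zeta)$. Thus
$F^\bi=4\phi_s(\zeta)^2$, and
\begin{equation}
 C(s)=\tfrac12\,(s+1)\tanh\zeta\,\coth[(s+1)\zeta].
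\end{equation}
We now expand $\coth[(s+1)\zeta]=1+2\sum_{j\ge1}e^{-2j\zeta(s+1)}$. Multiplying a Mellin
transform by $a^{-s-1}$ replaces $h(x)$ by $h(ax)$, and multiplying it by $s+1$ applies
$-x\,\dd/\dd x$. For any cascade, the true background is therefore
\begin{equation}
 h^\wg(x)=-\frac{\tanh\zeta}{2}\;x\frac{\dd}{\dd x}
 \Big[h^\bi(x)+2\sum_{j\ge1}h^\bi\big(e^{2j\zeta}x\big)\Big],
\end{equation}
where the sum is finite at each $x>0$. It is built from derivatives of the bi-event
histogram, and no normalization of that histogram reproduces it.

In conclusion, bi-event subtraction becomes exact for correlated decay chains once its
normalization constant is replaced by the measured function $C(s)$. This holds for any
production of scalar parents and extends to cascades of any length. With a second control
pair, it also holds for the $b\ell$ and $bW$ masses of spin correlated top quarks. The
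price, compared with BEST, is the need for a control pair known to come from different
chains. Our results concern wrong combinations of decay products. Initial state jets
mistaken for decay products, other background processes, and cuts which couple the chains,
such as one on missing energy, must be treated separately. Cuts on single chains leave the
bias in Eq.~\eqref{eqProduct}. We have performed no simulation, and the size of these
effects in a given analysis remains to be determined.

\end{document}
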